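\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rf}[1]{[{\bf #1}]}

\title{A Short Proof of Quasiperiodic Motion\\ for the Pentagram Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

The pentagram map $T$ was introduced by Schwartz \rf{S1}. It sends a polygon
with vertices $v_i$ to the polygon cut out by its shortest diagonals,
$$
v_i'=(v_{i-1}v_{i+1})\cap(v_iv_{i+2}).
$$
The construction is projectively natural, so it makes sense for
\emph{twisted $n$-gons}. These are sequences $(v_i)_{i\in\Z}$ in
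$\R\mathbb{P}^2$ for which one projective transformation, the
\emph{monodromy}, carries every $v_i$ to $v_{i+n}$. Write $\cP_n$ for the
space of their projective classes.

A twisted $n$-gon is \emph{universally convex} if the $v_i$ are the
successive vertices of a strictly convex broken line in the open positive
quadrant of $\R^2$, and the monodromy is $\diag(a,b)$ with $0<a<1<b$. Write
$\cU_n$ for the space of these polygons, taken up to positive rescalings of
the two axes. This note gives a short, self-contained proof of the following
theorem of Ovsienko, Schwartz and Tabachnikov \rf{OST1}, \rf{OST2}.

\begin{theorem}\label{main}
Through almost every point of $\cU_n$ there passes a smooth torus with a
$T$-invariant affine structure, and the motion of the point is
quasi-periodic. More precisely, almost every point belongs to a
$T$-invariant finite union of smooth tori of dimension $d=2[(n-1)/2]$. These
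tori are the orbits of a locally free action of $\R^d$ that commutes with
$T$, so $T$ carries torus to torus by a translation.
\end{theorem}

As in \rf{OST1}, the tori are the components of regular level sets of the
invariants. One must allow $T$ to permute them; see the first concluding
remark, and compare the wording of Corollary 1.1 in \rf{OST3}. The algebraic
result behind Theorem \ref{main} is also proved here in full.

\begin{theorem}\label{alg}
On a dense open part of $\cP_n$, the map $T$ preserves a Poisson bracket of
corank $2$ for odd $n$ and $4$ for even $n$. It has $2[n/2]+2$ independent
invariants that Poisson commute. Two of them (four for even $n$) are Casimirs.
\end{theorem}

The original proof is spread over three papers. The invariants come from
\rf{S2}, where a chapter is devoted to their independence. The bracket comes
from \rf{OST2}. The argument given there for the commutation of the
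invariants had a flaw, which was repaired in \rf{OST3} by attaching a graph
to each monomial of a bracket and finding cancellations. Later treatments
place the map in larger theories: spectral curves and Jacobians \rf{So},
\rf{W}, cluster algebras and networks \rf{Gl}, \rf{GSTV}, dimers \rf{GK}, and
Poisson--Lie groups \rf{I}. Where these prove commutation, they use either
cancellations among monomials or an $r$-matrix structure.

Our main point is that \emph{commutation follows from invariance}, with no
bracket of two invariants ever computed. In suitable coordinates $x_i,y_i$
the map $T$ fixes the origin, and its linear part there slides the $y$'s past
the $x$'s. Therefore a nonzero conserved sum of short-range terms cannot have
both kinds of variable in every term. The bracket of two well-chosen
invariants is a conserved sum of just this kind, so it vanishes. Independence
is also read off near the origin, from one monomial of each invariant.

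We keep the coordinates, the invariants, the bracket and the overall plan of
\rf{S2} and \rf{OST2}, and prove everything we need about them. The proof of
Lemma \ref{map} splits a recurrence in two, as in \rf{I}. Lemma \ref{indep}
is a dominant-term argument, in the spirit of the one used for closed
polygons in \rf{OST3}. Lemma \ref{poisson} is an instance of Fock and
Goncharov's description of a mutation by a dilogarithm flow \rf{FG}. Riccati
expansions and the study of a conservation law through its extreme terms are
classical tools for the KdV equation, see \rf{KMGZ}. Evaluating a conserved
bracket where the particles have separated is an idea of Moser \rf{M}. We
have not seen these ideas applied to the pentagram map as in Section
\ref{commute}. The only results used without proof are Sard's theorem and
the description of discrete subgroups of $\R^d$.

\section{Proof of the Theorems}

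Throughout, $m=[n/2]$.

\subsection{Coordinates}

Take a twisted $n$-gon in which every four successive vertices are in general
position, and lift the vertices to vectors $V_i\in\R^3$. Four successive
vectors satisfy one linear relation, with nonzero coefficients. Rescaling the
$V_i$ one after another, we bring these relations to the form
\begin{equation}\label{rec}
V_{i-2}=V_{i-1}-x_iV_i+c_iV_{i+1},\qquad c_i=x_iy_ix_{i+1}.
\end{equation}
This normalized lift is unique up to a common factor. Hence $x_i,y_i$ are
$n$-periodic projective invariants, and $V_{i-n}=MV_i$ for a matrix $M$ that
lifts the inverse of the monodromy. Conversely, for nonzero periodic
$x_i,y_i$, equation (\ref{rec}) has a solution spanning $\R^3$, unique up to
$\mathrm{GL}_3(\R)$. So $(x,y)\in\R^{2n}$ are coordinates on a dense open
part of $\cP_n$. They coincide with the corner invariants of \rf{S2}, though
we do not use this.

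\begin{lemma}\label{map}
Put $\varphi_i=1-x_iy_i$. Where all $\varphi_i\ne0$, the map $T$ preserves
$M$ and is given by
\begin{equation}\label{T}
x_i'=x_i\,\frac{\varphi_{i-1}}{\varphi_{i+1}},\qquad
y_i'=y_{i+1}\,\frac{\varphi_{i+2}}{\varphi_i}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{rec}), the vector
\begin{equation}\label{W}
W_i=V_{i-1}+x_{i+1}V_{i+1}=V_i+c_{i+1}V_{i+2}
\end{equation}
lifts $v_i'$, and $W_{i-n}=MW_i$. Both $W_{i-1}$ and $W_i$ are combinations
of $V_{i-1}$ and $V_{i+1}$. Solving for these two vectors and shifting the
index gives
$$
V_i=\frac{W_{i-1}-W_{i-2}}{x_i\varphi_{i-1}}
=\frac{W_i-x_{i+1}y_{i+1}W_{i+1}}{\varphi_{i+1}}.
$$
The second equality is (\ref{rec}) for $W$, with the coefficients (\ref{T}).
\end{proof}

\subsection{The Monodromy Invariants}

Put $X=x_1\cdots x_n$ and $Y=y_1\cdots y_n$. By (\ref{rec}), the matrix of
$M$ in the basis $V_{n-1},V_n,V_{n+1}$ is the transpose of
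$$
C_1\cdots C_n,\qquad
C_i=\begin{pmatrix}1&-x_i&c_i\\1&0&0\\0&1&0\end{pmatrix}.
$$
Thus $\det M=X^2Y$. The trace is a sum over closed walks on the matrix
indices, and each walk splits into the loops $1\to1$, $1\to2\to1$ and
$1\to3\to2\to1$. In other words, $\tr M$ is a sum over the $n$-periodic
tilings of $\Z$ by the tiles
$$
\{i\},\quad\{i,i+1\},\quad\{i,i+1,i+2\},
\qquad\text{of weights}\quad 1,\quad -x_i,\quad x_iy_ix_{i+1},
$$
the weights being multiplied over one period. Let $O_k$ be the contribution
of the tilings with $k$ tiles of length greater than one per period. Then
$O_0=1$ and $\tr M=O_0+\dots+O_m$.

Let $\sigma$ be the substitution $(x_i,y_i)\mapsto(y_i,x_{i+1})$, and put
$E_k=O_k\circ\sigma$. Since $\sigma^2$ is a shift of indices, $\sigma$
exchanges $O_k$ with $E_k$ and $X$ with $Y$. Applying (\ref{rec}) twice to
$U_i=V_i\wedge V_{i+1}$ gives
$$
U_{i-2}=x_iU_{i-1}-c_i\,V_{i-1}\wedge V_{i+1}
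=x_iU_{i-1}-c_iU_i+c_ic_{i+1}U_{i+1}.
$$
So if $g_0=1$ and $g_i=x_{i+1}g_{i-1}$, the vectors $g_iU_i$ satisfy
(\ref{rec}) with $\sigma(x,y)$ in place of $(x,y)$, and with
$X^{-1}\Lambda^2M$ in place of $M$. Hence
$\tr\Lambda^2M=X(E_0+\dots+E_m)$.

The rescaling $(x,y)\mapsto(tx,t^{-1}y)$ multiplies $O_k$ by $t^k$ and $E_k$
by $t^{-k}$. At the rescaled point, the characteristic polynomial of $M$ is
therefore
\begin{equation}\label{chi}
\chi(\lambda,t)=\lambda^3-\lambda^2\sum_{k=0}^mO_kt^k
+\lambda X\sum_{k=0}^mE_kt^{n-k}-X^2Yt^n.
\end{equation}
We call $O_1,\dots,O_m,X$ and $E_1,\dots,E_m,Y$ the
\emph{monodromy invariants}.

\begin{lemma}\label{indep}
The monodromy invariants are preserved by $T$, and their differentials are
linearly independent almost everywhere.
\end{lemma}

\begin{proof}
By (\ref{T}), the map $T$ preserves $X$ and $Y$ and commutes with rescaling.
By Lemma \ref{map} it then preserves $\chi$, hence every $O_k$ and $E_k$.

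Choose positive numbers $w_1,\dots,w_n$ with $w_1<w_3<\dots<w_{2m-1}$ and all
the others larger. Substitute $x_i=\varepsilon^{w_i}\xi_i$ and
$y_i=\varepsilon^{w_i}\eta_i$. Every monomial of $O_k$ contains at least $k$
different $x$'s, so $(-1)^kx_1x_3\cdots x_{2k-1}$ is the unique term of
lowest order in $\varepsilon$. Up to signs and powers of $\varepsilon$, the
polynomials $O_1,\dots,O_m,X$ thus converge, as $\varepsilon\to0$, to
$$
\xi_1,\quad\xi_1\xi_3,\quad\dots,\quad\xi_1\xi_3\cdots\xi_{2m-1},
\quad\xi_1\xi_2\cdots\xi_n.
$$
Likewise $E_1,\dots,E_m,Y$ converge to the same monomials in $\eta$. Each
monomial contains a variable absent from its predecessors, so their
differentials are independent at $\xi_i=\eta_i=1$. This persists for small
$\varepsilon>0$. Hence some maximal minor of the Jacobian matrix is a nonzero
polynomial.
\end{proof}

\subsection{The Poisson Bracket}

Write $\partial_i=x_i\,\partial/\partial x_i$ and
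$\bar\partial_i=y_i\,\partial/\partial y_i$. The bracket of \rf{OST2} is
\begin{equation}\label{br}
\{f,g\}=\sum_{i=1}^n\bigl(
\partial_{i+1}f\,\partial_ig-\partial_if\,\partial_{i+1}g
-\bar\partial_{i+1}f\,\bar\partial_ig+\bar\partial_if\,\bar\partial_{i+1}g
\bigr).
\end{equation}
It has constant coefficients in $p_i=\log|x_i|$, $q_i=\log|y_i|$, so the
Jacobi identity holds. Its kernel consists of the covectors
$\sum(\mu_i\,dp_i+\nu_i\,dq_i)$ with $\mu_{i+2}=\mu_i$ and $\nu_{i+2}=\nu_i$.
The corank is thus $2$ for odd $n$ and $4$ for even $n$. The functions $X$
and $Y$ are Casimirs. For even $n$, so are
$$
O_m=(-1)^m(x_1x_3\cdots x_{n-1}+x_2x_4\cdots x_n)
$$
and $E_m$. The remaining $d$ invariants are the $O_k$ and $E_k$ with
$0<k<n/2$.

\begin{lemma}\label{poisson}
The map $T$ preserves the bracket.
\end{lemma}

\begin{proof}
The claim is an identity of rational functions, so we may work where
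$x_i,y_i>0$ and $x_iy_i<1$. Let $K=\sum_iD(p_i+q_i)$, where
$D'(z)=\log(1-e^z)$. The Hamiltonian flow of $K$ is
$$
\dot p_i=\{p_i,K\}=\log\varphi_{i-1}-\log\varphi_{i+1}=-\dot q_i.
$$
The $\varphi_i$ are constant along this flow, so its time-one map multiplies
$x_i$ by $\varphi_{i-1}/\varphi_{i+1}$ and divides $y_i$ by the same factor.
By (\ref{T}), $T$ is this map followed by $(x_i,y_i)\mapsto(x_i,y_{i+1})$.
Both maps preserve the bracket.
\end{proof}

\subsection{The Invariants Commute}\label{commute}

Here we consider all periods $n$ at once. Let $h$ be a polynomial in finitely
many of the variables $x_j,y_j$, $j\in\Z$, and let $h_i$ be $h$ with all
indices increased by $i$. For every $n$, the sum $H=h_1+\dots+h_n$ is a
function on $n$-periodic sequences. We call $H$ a \emph{local sum} with
\emph{density} $h$, and a \emph{local invariant} if $T$ preserves it for
every $n$. The next lemma is the heart of the proof.

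\begin{lemma}\label{key}
Let $H$ and $G$ be local invariants. Suppose that every monomial in the
density of $H$ contains an $x$, and every monomial in the density of $G$
contains a $y$. Then $\{H,G\}=0$.
\end{lemma}

\begin{proof}
The derivative $\partial_iH$ is given by the finite sum
$\sum_{j\in\Z}\partial_ih_j$, which does not depend on $n$. The same holds
for the other derivatives in (\ref{br}). The operators
$\partial_i,\bar\partial_i$ only multiply monomials by constants. So
$F=\{H,G\}$ is a local sum, and every monomial of its density contains both
an $x$ and a $y$. By Lemma \ref{poisson}, $F$ is a local invariant.

Choose $\ell$ so that any two indices in the density of $F$ differ by at most
$\ell$. Suppose that $F\ne0$ for some $n\ge2\ell+2$. By (\ref{T}), the map
$T$ is analytic at the origin, fixes it, and has linear part
$$
S:(x_i,y_i)\mapsto(x_i,y_{i+1}).
$$
Since $F\circ T=F$, the homogeneous part of $F$ of lowest degree is invariant
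under $S$. Take one of its monomials, containing $x_i$ and $y_j$, say.
Applying $S$ repeatedly, we obtain a monomial of $F$ containing $x_i$ and
$y_{i+\ell+1}$. These indices are at distance $\ell+1$ in $\Z/n\Z$, contrary
to the choice of $\ell$.

Thus $F=0$ for all large periods. An $n$-periodic sequence is also
$Nn$-periodic, and regarding it so multiplies the value of $F$ by $N$. Hence
$F=0$ for every $n$.
\end{proof}

To produce local invariants, consider the Riccati form of the rescaled
recurrence (\ref{rec}):
$$
\rho_i=1-\frac{t\,x_i}{\rho_{i+1}}
+\frac{t\,x_iy_ix_{i+1}}{\rho_{i+1}\rho_{i+2}}.
$$
Solving order by order, we get unique formal power series $\rho_i$ in $t$
with constant term $1$. Each coefficient is a polynomial in finitely many
variables, $\rho_i$ is the shift of $\rho_0$ by $i$, and $\rho_i=1$ when all
the $x$'s vanish. So the formulas
$$
\lambda(t)=\rho_1\cdots\rho_n,\qquad
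\log\lambda(t)=\sum_{i=1}^n\log\rho_i=\sum_{k\ge1}H_kt^k
$$
define local sums $H_k$, with an $x$ in every monomial of the density. The
local sums $G_k=H_k\circ\sigma$ have a $y$ in every monomial of the density.

For $n$-periodic $(x,y)$, the sequence defined by $\psi_0=1$ and
$\psi_{i-2}=\rho_i\psi_{i-1}$ solves the rescaled recurrence, and
$\psi_{i-n}=\lambda(t)\psi_i$. So $\lambda(t)$ is an eigenvalue of the
rescaled product $C_1\cdots C_n$, that is,
\begin{equation}\label{root}
\chi(\lambda(t),t)=0.
\end{equation}
Now $\lambda(0)=1$ is a simple root of $\chi(\lambda,0)=\lambda^2(\lambda-1)$.
Hence (\ref{root}) determines the coefficients of $\lambda(t)$ recursively as
polynomials in the monodromy invariants. Therefore the $H_k$ are local
invariants. So are the $G_k$, because $\sigma$ permutes the monodromy
invariants. Lemma \ref{key} gives
\begin{equation}\label{HG}
\{H_k,G_l\}=0\qquad\text{for all }k,l\ge1.
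\end{equation}

\begin{lemma}\label{either}
A function $f$ that commutes with all the $H_k$, or with all the $G_k$,
commutes with all the monodromy invariants.
\end{lemma}

\begin{proof}
In the first case $f$ commutes with $\lambda(t)$. Take the bracket of $f$
with (\ref{root}), discard the Casimirs, and divide by $\lambda(t)$:
$$
\lambda(t)\sum_{k<n/2}\{f,O_k\}\,t^k=X\sum_{k<n/2}\{f,E_k\}\,t^{n-k}.
$$
The right side contains only powers of $t$ above $n/2$. The left side, unless
it is zero, begins with a power below $n/2$. So both sums vanish. In the
second case, argue in the same way after substituting $\sigma$ into
(\ref{root}).
\end{proof}

\begin{corollary}\label{comm}
The monodromy invariants Poisson commute.
\end{corollary}

\begin{proof}
By (\ref{HG}) and Lemma \ref{either}, each $G_l$ commutes with all the
monodromy invariants. Now apply Lemma \ref{either} again, taking for $f$ any
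monodromy invariant.
\end{proof}

This completes the proof of Theorem \ref{alg}.

\subsection{The End of the Proof}

A universally convex polygon has the two axes as asymptotes, so it is the
graph of a decreasing convex function. Its edges are therefore
$e_i=v_{i+1}-v_i=(-\alpha_i,\beta_i)$, where $\alpha_i,\beta_i>0$ and
$\beta_i/\alpha_i$ is strictly increasing. Conversely, such edges, with
$e_{i+n}=\diag(a,b)\,e_i$ and $0<a<1<b$, belong to exactly one universally
convex polygon, namely $v_i=(\sum_{j\ge i}\alpha_j,\sum_{j<i}\beta_j)$. So
the periodic ratios $r_i=\alpha_{i+1}/\alpha_i$ and
$s_i=\beta_{i+1}/\beta_i$ identify $\cU_n$ with the domain
\begin{equation}\label{dom}
0<r_i<s_i,\qquad a=r_1\cdots r_n<1<s_1\cdots s_n=b.
\end{equation}

The direction of each edge lies strictly between those of its neighbors, so
\begin{equation}\label{edge}
e_i=A_ie_{i-1}+B_ie_{i+1},\qquad A_i,B_i>0,
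\end{equation}
with $n$-periodic $A_i,B_i$. For the vectors $\hat v_i=(v_i,1)$ this reads
$$
A_i\hat v_{i-1}-(1+A_i)\hat v_i+(1+B_i)\hat v_{i+1}-B_i\hat v_{i+2}=0.
$$
The normalized lift is thus $V_i=\kappa_i\hat v_i$, where $\kappa_i>0$ and
$\kappa_i/\kappa_{i-1}=(1+A_i)/A_i$. Comparing with (\ref{rec}), we find
\begin{equation}\label{xy}
x_{i+1}=\frac{(1+B_i)A_{i+1}}{(1+A_i)(1+A_{i+1})},\qquad
x_{i+1}y_{i+1}=\frac{B_iA_{i+1}}{(1+A_i)(1+B_{i+1})}.
\end{equation}
Moreover, $M$ is a positive multiple of $\diag(1/a,1/b,1)$.

\begin{lemma}\label{convex}
The coordinates $(x,y)$ identify $\cU_n$ with an open subset of $\R^{2n}$.
The map $T$ sends $\cU_n$ injectively into itself. The common level sets of
the monodromy invariants in $\cU_n$ are compact.
\end{lemma}

\begin{proof}
The eigenvalues of $M$ are real and distinct. We recover the polygon from
$(x,y)$ by writing a solution of (\ref{rec}) in an eigenbasis of $M$, ordered
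according to the eigenvalues. The choice of eigenvectors does not affect
$r_i,s_i$. This recipe is smooth in $(x,y)$ and applies at all nearby points,
where the strict inequalities (\ref{dom}) persist. This proves the first
claim.

By (\ref{edge}), $B_i\beta_{i+1}<\beta_i$ and $A_{i+1}\beta_i<\beta_{i+1}$.
So $B_iA_{i+1}<1$, and (\ref{xy}) gives $x_i,y_i>0$ and $x_iy_i<1$. On this
region $T$ is injective, being a time-one map followed by a permutation of
coordinates. By (\ref{W}), the points $v'_{i-1},v'_i$ lie in this order on
the segment from $v_{i-1}$ to $v_{i+1}$. The new edges are thus positive
multiples of the vectors $e_{i-1}+e_i$, whose slopes are again strictly
monotone. This proves the second claim.

On a level set the characteristic polynomial of $M$ is fixed, hence so are
$a$ and $b$. So is the number
$$
\gamma=XY=\prod_{i=1}^n\frac{A_i}{1+A_i}\cdot\frac{B_i}{1+B_i}.
$$
All the factors are less than $1$, so $A_i,B_i>\gamma$. Then (\ref{edge})
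gives $\alpha_i>\gamma\alpha_{i\pm1}$ and $\beta_i>\gamma\beta_{i\pm1}$. It
follows that $r_i,s_i$, and by (\ref{edge}) also $A_i,B_i$, lie in
$[\gamma,1/\gamma]$. Any sequence in the level set therefore has a
subsequence along which all these numbers have positive limits. In the limit
$r_i\le s_i$, and (\ref{edge}) still holds. If $r_i=s_i$ for some $i$, then
two successive edges are parallel. By (\ref{edge}) all the edges are then
parallel, which forces $a=b$, a contradiction. So the limit satisfies
(\ref{dom}) and belongs to the level set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The monodromy invariants define a map $\cU_n\to\R^{2m+2}$. By Sard's theorem
its critical values form a null set. By Lemma \ref{indep} it is a submersion
almost everywhere, so the preimage of a null set is null. Hence almost every
point lies on a regular level set $\Sigma$. By Lemma \ref{convex}, $\Sigma$
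is a compact manifold of dimension $2n-2m-2=d$, which $T$ maps injectively
into itself.

Along $\Sigma$, the differentials of the two or four Casimir invariants span
the kernel of the bracket. So the Hamiltonian vector fields of the other $d$
invariants are independent at every point of $\Sigma$. By Corollary
\ref{comm} they are tangent to $\Sigma$ and commute. Since $\Sigma$ is
compact, they generate a locally free action $\Phi$ of $\R^d$. Its orbits are
open, so they are the finitely many components of $\Sigma$. Each is a compact
quotient of $\R^d$ by a discrete subgroup, that is, a torus \rf{A, \S49}. The
action gives it an affine structure.

Finally, $T$ preserves the bracket and the invariants, so
$T\circ\Phi_u=\Phi_u\circ T$ for all $u\in\R^d$. Thus $T$ permutes the tori
and is a translation in the angular coordinates $u$. In particular, a power
of $T$ acts on each torus as a rotation, and the motion is quasi-periodic.
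\end{proof}

\section*{Concluding remarks}

\begin{enumerate}
\item For even $n$, the function $y_1y_3\cdots y_{n-1}-y_2y_4\cdots y_n$ is a
Casimir, so it is constant on each torus. By (\ref{T}), $T$ reverses its
sign. A generic torus is therefore carried to a different one, and the finite
union in Theorem \ref{main} cannot be replaced by one of its components.

\item Another labelling of the image polygon changes $T$ by a cyclic shift of
indices. The shift preserves $\cU_n$, the bracket and the invariants, so both
theorems hold for every labelling.

\item Closed polygons form a null set in $\cP_n$, and Theorem \ref{main} does
not concern them. Their integrability is proved in \rf{So} and \rf{OST3}.
\end{enumerate}

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

\rf{A} V. I. Arnold, \emph{Mathematical Methods of Classical Mechanics},
Graduate Texts in Mathematics {\bf 60}, Springer, 1989.

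\rf{FG} V. Fock, A. Goncharov, \emph{The quantum dilogarithm and
representations of quantum cluster varieties}, Invent. Math. {\bf 175}
(2009), 223--286.

\rf{GSTV} M. Gekhtman, M. Shapiro, S. Tabachnikov, A. Vainshtein,
\emph{Integrable cluster dynamics of directed networks and pentagram maps},
Adv. Math. {\bf 300} (2016), 390--450.

\rf{Gl} M. Glick, \emph{The pentagram map and $Y$-patterns}, Adv. Math.
{\bf 227} (2011), 1019--1045.

\rf{GK} A. Goncharov, R. Kenyon, \emph{Dimers and cluster integrable
systems}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 46} (2013), 747--813.

\rf{I} A. Izosimov, \emph{Pentagram maps and refactorization in Poisson--Lie
groups}, Adv. Math. {\bf 404} (2022); arXiv:1803.00726.

\rf{KMGZ} M. Kruskal, R. Miura, C. Gardner, N. Zabusky,
\emph{Korteweg--de Vries equation and generalizations. V. Uniqueness and
nonexistence of polynomial conservation laws}, J. Math. Phys. {\bf 11}
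(1970), 952--960.

\rf{M} J. Moser, \emph{Three integrable Hamiltonian systems connected with
isospectral deformations}, Adv. Math. {\bf 16} (1975), 197--220.

\rf{OST1} V. Ovsienko, R. Schwartz, S. Tabachnikov, \emph{Quasiperiodic
motion for the pentagram map}, Electron. Res. Announc. Math. Sci. {\bf 16}
(2009), 1--8; arXiv:0901.1585.

\rf{OST2} V. Ovsienko, R. Schwartz, S. Tabachnikov, \emph{The pentagram map:
a discrete integrable system}, Comm. Math. Phys. {\bf 299} (2010), 409--446.

\rf{OST3} V. Ovsienko, R. Schwartz, S. Tabachnikov, \emph{Liouville--Arnold
integrability of the pentagram map on closed polygons}, Duke Math. J.
{\bf 162} (2013), 2149--2196; arXiv:1107.3633.

\rf{S1} R. Schwartz, \emph{The pentagram map}, Experiment. Math. {\bf 1}
(1992), 71--81.

\rf{S2} R. Schwartz, \emph{Discrete monodromy, pentagrams, and the method of
condensation}, J. Fixed Point Theory Appl. {\bf 3} (2008), 379--409.

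\rf{So} F. Soloviev, \emph{Integrability of the pentagram map}, Duke Math. J.
{\bf 162} (2013), 2815--2853.

\rf{W} M. Weinreich, \emph{The algebraic dynamics of the pentagram map},
Ergodic Theory Dynam. Systems {\bf 43} (2023); arXiv:2104.06211.

\endgroup

\end{document}
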